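\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\hX}{\widehat X}
\newcommand{\hD}{\widehat D}
\newcommand{\hL}{\widehat L}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}

\title{Fibers of Fano type and Hodge loci}
\author{Claude}
\date{Autonomous unpublished manuscript}
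\subjclass[2020]{Primary 14J45; Secondary 14C20, 14D07}
\keywords{Varieties of Fano type, Cox rings, log Calabi--Yau pairs, Hodge loci}

\begin{document}

\begin{abstract}
We study the sections of line bundles on a fiber of Fano type in a family of log Calabi--Yau pairs. We prove, in every dimension, that all of them extend to first order along the Hodge locus of the volume form. It follows that the fibers of Fano type are parametrized by determinantal schemes whose generically reduced components are cut out by periods. This is a partial answer to a question of Choi, Li and Zhou~\cite{clz}, which remains open.
\end{abstract}

\maketitle

\section*{Introduction}
The ground field is $\C$. A \emph{family} is a flat projective morphism $f\colon X\to T$ to a smooth variety, with connected normal fibers of dimension $n$. A projective variety is \emph{of Fano type} if it carries a klt boundary $\Delta$ with $-(K+\Delta)$ ample.

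Choi, Li and Zhou~\cite[Question~1.1]{clz} asked whether a family with a Zariski dense set of fibers of Fano type is of Fano type over a dense open set. This is the geometric counterpart of the question of Schwede and Smith on varieties of globally $F$-regular type~\cite{ss}. The answer is positive if the given fibers are klt weak Fano, if they have bounded klt complements, or if they are very general~\cite[Thm.~1.2]{clz}. The difficulty is that the Cox ring of a fiber can be larger than the image of the Cox ring of $X$. In the very general case one discards countably many subvarieties where sections fail to extend, with no description of them. Our aim is to relate these subvarieties to a single variation of mixed Hodge structure.

If the fibers of Fano type are dense, then after shrinking $T$ and passing to a small modification the family is \emph{prepared} (Section~\ref{sec:prep}). This means that it has a boundary $B$ with log Calabi--Yau fibers $(X_t,B_t)$ and a log smooth cyclic cover
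\[
\begin{tikzcd}
(\hX,\hD)\arrow[rr,"\pi"]\arrow[dr] && (X,B)\arrow[dl,"f"]\\
& T &
\end{tikzcd}
\]
carrying a logarithmic volume form $\Omega$. The groups $H_t:=H^n(\hX_t\setminus\hD_t,\Q)$ form a variation of mixed Hodge structure, with Gauss--Manin connection $\nabla$. Let $A_t\subseteq H_t$ be the smallest mixed Hodge substructure whose complexification contains $\Omega_t$. Near $t$, the condition that $\Omega_u$ belongs to the parallel transport of $A_t\otimes\C$ defines an analytic germ $\mathcal H_t\subseteq T$. Its equations are periods of $\Omega$ over rational cycles, and its tangent space is
\[
\mathfrak h_t:=\{\xi\in T_tT:\nabla_\xi\Omega\in A_t\otimes\C\}.
\]
For $\xi\in T_tT$ we write $X_\xi$ for the corresponding first order deformation of $X_t$.

\begin{introthm}\label{thm:first}
Let $f\colon X\to T$ be a prepared family, let $X_t$ be a fiber of Fano type, and let $\xi\in\mathfrak h_t$. Then for every line bundle $L$ on $X$ the restriction map
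\[
H^0(X_\xi,L)\longrightarrow H^0(X_t,L)
\]
is surjective.
\end{introthm}

No positivity is assumed on $L$, and $-K_{X_t}$ need not be nef. For $\Q$-factorial terminal Fano fibers, de Fernex and Hacon~\cite{dfh} proved that the Cox ring deforms with the variety in every direction. For fibers of Fano type the condition on $\xi$ cannot be omitted (Example~\ref{ex}).

We call an irreducible locally closed subset $Z\subseteq T$ a \emph{Hodge locus} if its germ at a very general point $u\in Z$ is $\mathcal H_u$. We call $t$ \emph{Hodge generic} if every Hodge class in $\bigwedge^\bullet H_t$ remains Hodge near $t$.

\begin{introthm}\label{thm:locus}
Let $f\colon X\to T$ be a prepared family and let $X_t$ be a fiber of Fano type. For $m$ sufficiently divisible, let $S$ be the largest subscheme of a small Zariski neighborhood of $t$ over which all sections of $\cO(mB_t)$ extend. Then:
\begin{enumerate}
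\item every fiber over $S$ is of Fano type;
\item every generically reduced component of $S$ is a Hodge locus;
\item if $t$ is Hodge generic, then either the fibers over a dense open subset of $T$ are of Fano type, or $S$ is nonreduced along each of its components through $t$.
\end{enumerate}
\end{introthm}

Over a number field there may be no very general points, but the method still applies outside a thin set.

\begin{introcor}\label{cor:thin}
Let $f\colon X\to T$ be a prepared family defined over a number field $K\subseteq\C$. There is a thin set $\Theta\subseteq T(K)$ with the following property. If $t\in T(K)\setminus\Theta$, the fiber $X_t$ is of Fano type and $mB$ is Cartier with $m>0$, then every section of $\cO(mB_t)$ extends to $X_\xi$ for every $\xi\in T_tT$.
\end{introcor}

These results do not settle the question of~\cite{clz}, for two reasons. We do not know whether the nonreduced alternative in Theorem~\ref{thm:locus}(3) occurs. Moreover, a countable union of Hodge loci can be Zariski dense.

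The principle that Hodge loci govern deformations of subvarieties goes back to Bloch~\cite{bloch} and Ran~\cite{ran}. Wilson~\cite{wil} studied the related jumps of the K\"ahler cone of a Calabi--Yau threefold. Hodge theory on cyclic covers was used for the infinitesimal extension of pluricanonical forms by Levine~\cite{lev}; see also Cao and P\u aun~\cite{cp}. Here the cover is fixed in advance and does not depend on the section. The Fano type hypothesis enters by providing a function with a pole at every log canonical place.

Section~\ref{sec:prep} introduces prepared families. Section~\ref{sec:van} contains the main vanishing statement, Proposition~\ref{pro:van}. Theorem~\ref{thm:first}, Theorem~\ref{thm:locus} and Corollary~\ref{cor:thin} are proved in Sections~\ref{sec:pf1}, \ref{sec:pf2} and~\ref{sec:pf3}. Section~\ref{sec:ex} gives an example.

\section{Prepared families and periods}\label{sec:prep}

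\subsection{Cyclic covers}
A family $f\colon X\to T$ is \emph{prepared} if it comes with an integer $N>0$ and the following data.
\begin{enumerate}
\item An effective $\Q$-Cartier $\Q$-divisor $B$ containing no fiber, such that every $(X_t,B_t)$ is log canonical, and a rational relative $N$-canonical form $\sigma$ with $\dv(\sigma)=-NB$.
\item A smooth projective morphism $\hX\to T$ with a fiberwise action of $G=\mu_N$, and a $G$-invariant morphism $\pi\colon\hX\to X$ over $T$. The fibers $\hX_t$ may be disconnected. Each of their components dominates $X_t$, and $\pi_t$ is generically a $G$-torsor. The reduced preimage $\hD$ of $\Supp B$ has simple normal crossings over $T$.
\item A form $\Omega\in H^0(\hX,\omega_{\hX/T}(\hD))$ with $\Omega^{\otimes N}=\pi^*\sigma$, on which $G$ acts by the tautological character $\chi$.
\end{enumerate}

\begin{construction}
Suppose that the fibers of a family are of Fano type over a dense set. By~\cite[Thm.~1.2 and Lemma~3.1]{clz}, which rest on Birkar's boundedness of complements~\cite{bir}, we may shrink $T$ and replace $X$ by a small modification so that $X$ is $\Q$-factorial and klt, and there is a log canonical pair $(X,B)$ with $N(K_{X/T}+B)\sim0$. Over a dense open subset of $T$ the modification is small on the fibers, so it does not change which of them are of Fano type.

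Normalize $X$ in the algebra obtained by extracting an $N$-th root $\Omega$ of $\sigma$, and take an equivariant log resolution. Since $(X,B)$ is log canonical and $X$ is klt, the poles of $\Omega$ are simple and lie over $\Supp B$. By generic smoothness, the family is prepared after one more shrinking of $T$.
\end{construction}

Write $a(v)$ for the log discrepancy of a divisorial valuation $v$ with respect to $(X_t,B_t)$. A divisorial valuation $\hat v$ on a component of $\hX_t$ restricts to $ev$, with $v$ divisorial and $e\geq1$, and the Hurwitz formula gives
\begin{equation}\label{eq:hur}
\hat v(\Omega_t)+1=e\,a(v).
\end{equation}

\begin{lemma}\label{lem:trace}
For every $t\in T$ the following hold.
\begin{enumerate}
\item $R^i\pi_{t*}\omega_{\hX_t}(\hD_t)=0$ for $i>0$.
\item The formula $\tau(\beta)=\frac1N\operatorname{Tr}(\beta/\Omega_t)$ defines a homomorphism $\tau\colon\pi_{t*}\omega_{\hX_t}(\hD_t)\to\cO_{X_t}$ with $\tau(\Omega_t)=1$.
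\item The $\chi$-eigenspace of $H^0(\hX_t,\omega_{\hX_t}(\hD_t))$ is $\C\,\Omega_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a small rational $\varepsilon>0$, the divisor $\hD_t-\varepsilon\pi_t^*B_t$ has coefficients in $(0,1)$ and is numerically equivalent to $\hD_t$ over $X_t$. So (1) follows from the relative Kawamata--Viehweg theorem~\cite[Cor.~2.68]{km}, applied to the birational part of the Stein factorization of $\pi_t$.

For (2), let $v$ be the valuation of a prime divisor of $X_t$, with coefficient $b$ in $B_t$, and let $\hat v$ lie over it. If $b>0$, then $\hat v(\beta/\Omega_t)\geq-e(1-b)$ by~\eqref{eq:hur}. If $b=0$, then $\beta$ is regular at $\hat v$ and $\hat v(\beta/\Omega_t)\geq1-e$. In both cases $\hat v(\beta/\Omega_t)>-e$, so the integer $v(\tau(\beta))$ is greater than $-1$. As $X_t$ is normal, $\tau(\beta)$ is regular.

If $\beta$ is a global $\chi$-eigenvector, then $\beta/\Omega_t$ is invariant. Hence it equals the constant $\tau(\beta)$, which gives (3).
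\end{proof}

\begin{lemma}\label{lem:poles}
Let $X_t$ be of Fano type and let $m$ be sufficiently divisible. Then the functions in $H^0(X_t,\cO(mB_t))$ define a birational map. Moreover, there is one of them, $h$, such that $(X_t,B_t+\frac1m\dv(h))$ is klt and $\pi_t^*h$ has a pole at every divisorial valuation at which $\Omega_t$ has a pole.
\end{lemma}

\begin{proof}
The divisor $B_t\sim_\Q-K_{X_t}$ is big, which gives the first claim. Choose a klt pair $(X_t,\Delta)$ with $K_{X_t}+\Delta\sim_\Q0$, and write $m\Delta=mB_t+\dv(h)$. If $\Omega_t$ has a pole at $\hat v$, then $a(v)=0$ by~\eqref{eq:hur}. The log discrepancy of $v$ with respect to $(X_t,\Delta)$ is then $-v(h)/m$, and it is positive.
\end{proof}

\subsection{Periods}
Let $Y$ be smooth and projective, and let $E$ be a reduced simple normal crossing divisor on it. We use two results of Deligne~\cite[Thm.~2.3.5 and Cor.~3.2.13]{del}: morphisms of mixed Hodge structures are strict for the Hodge filtration, and
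\[
\Gr_F^pH^{p+q}(Y\setminus E,\C)=H^q(Y,\Omega^p_Y(\log E)),
\]
functorially in $(Y,E)$. A \emph{Hodge class} is a rational element of $W_{2w}\cap F^w$ for some $w$. The weight filtration is flat, so the locus where a given class remains Hodge is closed and analytic.

\begin{lemma}\label{lem:const}
Let $A\subseteq H_u$ be a $G$-stable mixed Hodge substructure of rank $r$ with $\Omega_u\in A\otimes\C$. Let $Z$ be a germ of analytic subset at $u$ along which a generator of $\bigwedge^rA$ remains Hodge. Then $\Omega_{u'}\in A\otimes\C$ for all $u'\in Z$ near $u$.
\end{lemma}

\begin{proof}
The line $\bigwedge^rA$ lies in $F^q_{u'}$ exactly when $q$ is at most
\[
q(u'):=\sum_{p\geq1}\sum_{\psi}\dim\big(F^p_{u'}\cap(A\otimes\C)_\psi\big),
\]
where $\psi$ runs over the characters of $G$. At $u$ this line has type $(q(u),q(u))$, so $q(u')\geq q(u)$ on $Z$. Every summand is upper semicontinuous, hence every summand is constant on $Z$ near $u$. In particular $F^n_{u'}\cap(A\otimes\C)_\chi\neq0$, and we conclude by Lemma~\ref{lem:trace}(3).
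\end{proof}

The substructure $A_u$ is $G$-stable, because $\Omega_u$ is an eigenvector. Thus $\mathfrak h_u=T_uT$ at every Hodge generic point $u$.

\section{Main vanishing}\label{sec:van}

If $Y$ has pure dimension $d$ and $\alpha\in F^{d-1}H^d(Y\setminus E,\C)$, we denote by $\overline\alpha$ the image of $\alpha$ in $H^1(Y,\Omega_Y^{d-1}(\log E))$.

\begin{proposition}\label{pro:van}
Let $Y$ be smooth and projective of pure dimension $d$, let $E$ be a reduced simple normal crossing divisor with complement $V$, and let $\eta\in H^0(Y,\omega_Y(E))$. Assume that there are $h_1,\dots,h_r\in\cO(V)$ such that:
\begin{enumerate}
\item the map $(h_1,\dots,h_r)$ is generically finite on every component of $V$;
\item at every divisorial valuation at which $\eta$ has a pole, some $h_i$ has a pole.
\end{enumerate}
Let $\Lambda$ be an effective divisor supported on $E$ and let $s\in H^0(Y,\cO(\Lambda))$. Then there is a dense open embedding $V\subseteq V^+$, with $V^+$ smooth, such that the mixed Hodge structure
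\[
I:=\operatorname{Im}\big(H^d(V^+,\Q)\to H^d(V,\Q)\big)
\]
satisfies $\eta\in I\otimes\C$ and
\[
\overline\alpha\wedge ds=0\quad\text{in }H^1(Y,\omega_Y(E+\Lambda))
\qquad\text{for all }\alpha\in F^{d-1}(I\otimes\C).
\]
If the data are defined over $\overline\Q$, then so is $V^+$.
\end{proposition}

\begin{proof}
Choose a projective birational morphism $\mu\colon Y^+\to Y$, which is an isomorphism over $V$, such that $Y^+$ is smooth, $E^+:=Y^+\setminus V$ has simple normal crossings, and both
\[
[1:h_1:\dots:h_r:s]\qquad\text{and}\qquad[1:s]
\]
are morphisms on $Y^+$. Let $M$ and $M'$ be the respective pullbacks of the hyperplanes at infinity. Then $M$ is nef and big on each component, $M'$ is nef, and
\[
0\leq M'\leq M,\qquad M'\leq\mu^*\Lambda.
\]
Set $P:=\Supp M\leq E^+$ and $V^+:=Y^+\setminus P$. By hypothesis (2), $\eta$ is a section of $\omega_{Y^+}(P)$, so its class belongs to $I\otimes\C$.

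By strictness, $\alpha$ is the restriction of a class $\alpha^+\in F^{d-1}H^d(V^+,\C)$. Since $ds$ is a section of $\Omega^1_{Y^+}(\log P)(M')$, we obtain
\[
\overline{\alpha^+}\wedge ds\in H^1(Y^+,\omega_{Y^+}(P+M')).
\]
For a small rational $\varepsilon>0$ write
\[
P+M'=(P-\varepsilon M)+(M'+\varepsilon M).
\]
The first summand has simple normal crossing support and coefficients in $(0,1)$, and the second is nef and big. By the Kawamata--Viehweg theorem~\cite[Thm.~2.64]{km}, the cohomology group above is zero.

Let $Y'\subseteq Y$ be the open set over which $\mu$ is an isomorphism. The classes $\overline{\alpha^+}$ and $\mu^*\overline\alpha$ agree in $H^1(Y^+,\Omega_{Y^+}^{d-1}(\log E^+))$, and $P+M'\leq E+\Lambda$ on $Y'$. Hence $\overline\alpha\wedge ds$ restricts to zero on $Y'$. The complement of $Y'$ has codimension at least two, so restriction to $Y'$ is injective on $H^1$ of any line bundle. This proves the vanishing. For the last statement, choose $\mu$ over $\overline\Q$.
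\end{proof}

We now interpret the product $\overline\alpha\wedge ds$ as an obstruction. Let $(Y,E)\to T$ be projective and log smooth of relative dimension $d$, let $\eta\in H^0(Y,\omega_{Y/T}(E))$, and let $\Lambda$ be an effective divisor supported on $E$. Denote by
\[
\kappa\in H^1(Y_t,T_{Y_t}(-\log E_t))
\]
the Kodaira--Spencer class of $\xi\in T_tT$. A section $s\in H^0(Y_t,\cO(\Lambda_t))$ is a rational function. Its extensions given by local trivializations of $(Y_\xi,E_\xi)$ differ by the derivatives of $s$ along a cocycle representing $\kappa$. So the obstruction to extending $s$ to $Y_\xi$ is
\[
\delta_\xi(s)=\pm\kappa(s)\in H^1(Y_t,\cO(\Lambda_t)).
\]
On the other hand, $\nabla_\xi\eta$ lies in $F^{d-1}$, and $\overline{\nabla_\xi\eta}$ is the contraction of $\kappa$ with $\eta_t$, up to sign~\cite[\S1.4]{katz}. For a vector field $\theta$ and a form $\eta_t$ of top degree we have $(\iota_\theta\eta_t)\wedge ds=\pm\theta(s)\eta_t$. Therefore
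\begin{equation}\label{eq:obs}
\delta_\xi(s)\,\eta_t=\pm\overline{\nabla_\xi\eta}\wedge ds
\qquad\text{in }H^1(Y_t,\omega_{Y_t}(E_t+\Lambda_t)).
\end{equation}

\section{Proof of Theorem~\ref{thm:first}}\label{sec:pf1}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
We first turn sections of $L$ into functions. Set $\hL:=\pi^*L$, and let $p\colon Y\to\hX$ be the $\PP^1$-bundle compactifying the total space of $\hL^{-1}$, with zero section $S_0$ and section at infinity $S_\infty$. Put
\[
E:=p^*\hD+S_0+S_\infty,\qquad \eta:=p^*\Omega\wedge\frac{dw}{w},
\]
where $w$ is a local linear coordinate on the fibers. The wedge product with $dw/w$ does not depend on $w$ and identifies $p^*\omega_{\hX/T}(\hD)$ with $\omega_{Y/T}(E)$. We have $Rp_*\cO(S_\infty)=\cO\oplus\hL$. Thus $s\in H^0(X_t,L)$ gives a fiberwise linear function $\tilde s\in H^0(Y_t,\cO(S_\infty))$, and
\[
\delta_\xi(\tilde s)=(0,\pi_t^*\delta_\xi(s)).
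\]
Write $U:=\hX_t\setminus\hD_t$ and $V:=Y_t\setminus E_t$.

We check the hypotheses of Proposition~\ref{pro:van} for $(Y_t,E_t,\eta_t)$. Take $m$ as in Lemma~\ref{lem:poles}. Since $B_t$ is big, we may assume that $L(mB_t)$ and $L^{-1}(mB_t)$ have nonzero sections on $X_t$. These define functions $g_\infty,g_0\in\cO(V)$ with poles along $S_\infty$ and $S_0$, respectively. Together with a basis of $H^0(X_t,\cO(mB_t))$, they define a generically finite map.

Set $R:=\dv(\Omega_t)+\hD_t\geq0$. For a divisorial valuation $v$ over $Y_t$, the number $v(\eta_t)+1$ is the sum of $v(p^*R)$ and of the log discrepancy of $v$ with respect to $(Y_t,E_t)$. If $\eta_t$ has a pole at $v$, both terms vanish. In particular $v$ is a monomial valuation at a stratum of $E_t$. If this stratum is not contained in $p^*\hD_t$, then $v$ is given by a component of $S_0$ or $S_\infty$, and $g_0$ or $g_\infty$ has a pole at $v$. Otherwise $v$ restricts to a multiple of a monomial divisorial valuation of $(\hX_t,\hD_t)$ vanishing on $R$. Then $\Omega_t$ has a pole at that valuation, and so does the function $h$ of Lemma~\ref{lem:poles}. Hence Proposition~\ref{pro:van} applies to $\tilde s$ and gives a substructure $I\subseteq H^{n+1}(V,\Q)$.

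The residue along $S_0$ fits in an exact sequence of mixed Hodge structures
\[
H^{n+1}(U)\xrightarrow{\ p^*\ }H^{n+1}(V)\xrightarrow{\ \Res\ }H^n(U)(-1).
\]
It commutes with $\nabla$ and sends $\eta$ to a nonzero constant multiple of $\Omega$. Thus $\Res(I)$ contains $A_t(-1)$. Since $\xi\in\mathfrak h_t$, the class $\Res(\nabla_\xi\eta)$ lies in $\Res(I)\otimes\C$. Using strictness for $\Res|_I$ and then for $p^*$, we can write
\[
\nabla_\xi\eta=\alpha+p^*c,
\qquad \alpha\in F^n(I\otimes\C),
\qquad c\in F^nH^{n+1}(U,\C)=H^1(\hX_t,\omega_{\hX_t}(\hD_t)).
\]
By Proposition~\ref{pro:van} we have $\overline\alpha\wedge d\tilde s=0$. For a local $n$-form $\beta$ on $\hX_t$ we have $p^*\beta\wedge d\tilde s=\tilde s\,p^*\beta\wedge dw/w$. Therefore the $\hL$-component of~\eqref{eq:obs} reads
\[
\pi_t^*\delta_\xi(s)\cdot\Omega_t=\pm c\cdot\pi_t^*s
\qquad\text{in }H^1(\hX_t,\omega_{\hX_t}(\hD_t)\otimes\hL).
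\]
By Lemma~\ref{lem:trace} we may apply $\tau$ to this equality, and we get $\delta_\xi(s)=\pm\tau(c)\,s$. The class $\tau(c)$ lies in $H^1(X_t,\cO)$, which is zero because $X_t$ is of Fano type. So $s$ extends to $X_\xi$.
\end{proof}

\section{Proof of Theorem~\ref{thm:locus}}\label{sec:pf2}
We begin with the scheme $S$. Take $m$ as in Lemma~\ref{lem:poles}, with $mB$ Cartier. Near $t$, the complex $Rf_*\cO(mB)$ is represented, compatibly with base change, by a complex of free modules
\[
K^0\xrightarrow{\ \partial\ }K^1\longrightarrow\cdots
\qquad\text{with }\partial(t)=0.
\]
Then $S$ is the zero scheme of $\partial$. For $u\in S$ we have $H^0(X_u,\cO(mB_u))=K^0(u)$, and $T_uS$ consists of the vectors $\xi$ such that all these sections extend to $X_\xi$.

\begin{proof}[Proof of Theorem~\ref{thm:locus}]
We prove (1). Extend the function $h$ of Lemma~\ref{lem:poles} over $S$. We obtain a family of effective $\Q$-Cartier divisors
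\[
\Delta_u=B_u+\tfrac1m\dv(h_u)\sim_\Q-K_{X_u}.
\]
The set of $u$ for which $(X_u,\Delta_u)$ is klt is constructible. It contains a neighborhood of $t$ on every curve through $t$, by inversion of adjunction~\cite[Thm.~5.50]{km}. Hence it contains a neighborhood of $t$ in $S$. The rational map defined by $K^0(u)$ remains generically finite near $t$, so $\Delta_u$ is big. Write $\Delta_u\sim_\Q A+F$, with $A$ ample and $F$ effective. For a small rational $\varepsilon>0$, the boundary $(1-\varepsilon)\Delta_u+\varepsilon F$ shows that $X_u$ is of Fano type.

We prove (2). By (1) and Theorem~\ref{thm:first},
\begin{equation}\label{eq:tan}
\mathfrak h_u\subseteq T_uS\qquad\text{for all }u\in S.
\end{equation}
Let $Z$ be a generically reduced component of $S$ and let $u\in Z$ be very general. Then $S$ is smooth at $u$. Since there are only countably many rational classes, every Hodge class in $\bigwedge^\bullet H_u$ remains Hodge along $Z$ near $u$. By Lemma~\ref{lem:const}, the germ of $Z$ is contained in $\mathcal H_u$. By~\eqref{eq:tan}, the tangent space of $\mathcal H_u$ is contained in $T_uZ$. As $Z$ is smooth at $u$, the two germs are equal.

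We prove (3). Let $Z$ be a generically reduced component through $t$. Choose a small ball around $t$, a branch of $Z$ through $t$ in this ball, and a very general point $u$ of the branch. A Hodge class in $\bigwedge^\bullet H_u$ remains Hodge on the branch, hence at $t$. Since $t$ is Hodge generic, it remains Hodge on the whole ball. Thus $u$ is Hodge generic, and~\eqref{eq:tan} gives $T_uZ=T_uT$. So $Z$ is dense in $T$, and we conclude by (1).
\end{proof}

\begin{remark}
To exclude nonreduced components in (3) by this method, one would need Proposition~\ref{pro:van} over an Artinian base. Its proof uses the resolution $\mu$, which need not extend over such a base even when the functions $h_i$ and $s$ do.
\end{remark}

\section{Proof of Corollary~\ref{cor:thin}}\label{sec:pf3}

\begin{proof}[Proof of Corollary~\ref{cor:thin}]
Fix a prime $\ell$, and let $\Pi$ be the image of the arithmetic fundamental group of $T$ acting on $H\otimes\Q_\ell$. By Serre's theorem~\cite[\S10.6]{ser}, there is a thin set $\Theta\subseteq T(K)$ such that, for $t\in T(K)\setminus\Theta$, the image of $\operatorname{Gal}(\overline K/K)$ acting on $H_t\otimes\Q_\ell$ is all of $\Pi$.

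Let $t$ be such a point, with $X_t$ of Fano type. By linearity it is enough to extend a section $s$ of $\cO(mB_t)$ defined over $K$. By Lemma~\ref{lem:poles}, Proposition~\ref{pro:van} applies to $(\hX_t,\hD_t,\Omega_t)$ and $\pi_t^*s$. As the functions $h_i$ we take a $K$-basis of the sections of a sufficiently divisible multiple of $B_t$. We obtain $V^+$ defined over a finite extension of $K$, so $I\otimes\Q_\ell$ is stable under an open subgroup of $\Pi$.

It follows that $A:=\bigcap_{g\in G}gI$ is stable under a subgroup of finite index of the topological monodromy group. It is a $G$-stable mixed Hodge substructure whose complexification contains $\Omega_t$. Monodromy preserves a lattice, so a generator of $\det A$ is invariant on a finite \'etale cover of $T$. By the theorem of the fixed part~\cite[Prop.~4.19]{sz}, a flat global section of a geometric variation of mixed Hodge structure that is Hodge at one point is Hodge everywhere. Lemma~\ref{lem:const} now gives
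\[
\nabla_\xi\Omega\in A\otimes\C\subseteq I\otimes\C\qquad\text{for all }\xi\in T_tT.
\]
By Proposition~\ref{pro:van} and~\eqref{eq:obs}, we get $\pi_t^*\delta_\xi(s)\cdot\Omega_t=0$. Applying $\tau$ yields $\delta_\xi(s)=0$.
\end{proof}

\section{An example}\label{sec:ex}

\begin{example}\label{ex}
Consider the smooth surfaces
\[
X_t:=V(y_0x_1^2+y_1x_2^2-t\,y_2x_1x_2)\subseteq\PP^1\times\PP^2.
\]
The fiber $X_0$ is the Hirzebruch surface $\mathbb F_2$, which is of Fano type, and its negative section is $C=V(y_0,y_1)$. Let $B$ be the preimage of a general conic of $\PP^2$. Near $t=0$ the family is prepared, with $N=1$ and $\hX=X$.

On $X_0$ the line bundle $L=\cO(-2,1)$ has the section
\[
s=\frac{y_0}{x_2^2}=-\frac{y_1}{x_1^2}.
\]
On the total space these two fractions differ by $t\,y_2/(x_1x_2)$. So $\delta_{\partial_t}(s)$ is represented by the \v Cech cocycle $y_2/(x_1x_2)$, whose restriction to $C$ generates $H^1(\PP^1,\cO(-2))$. Hence $s$ does not extend to first order, and Theorem~\ref{thm:first} gives $\mathfrak h_0=0$. The origin is therefore a reduced Hodge locus. Accordingly, $C$ is a compact curve in $X_0\setminus B_0$, and the period of $\Omega_0$ over it vanishes.
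\end{example}

\end{document}
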